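\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cb}{{\rm cb}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Commutant lifting and stability of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the unital operator algebras whose almost multiplicative maps into $B(\cH)$ are close to homomorphisms, in the completely bounded norm and with a linear rate. They are exactly the algebras whose second completely bounded cohomology vanishes in every representation. For all other algebras the rate is no better than a square root. Every algebra with a commutant lifting theorem is stable.

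We then consider Johnson's AMNM problem, in the operator norm, for maps into $B(\ell^2)$. The answer is positive for continuous nest algebras, and negative for the disc algebra, for $H^\infty$, and for their analogues on Fock spaces.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{J2}, Johnson studied the following problem. Suppose that $\cA$ is a Banach algebra and $\varphi:\cA\to B(\cH)$ is a bounded linear map whose defect
$$
\varphi^\vee(a_1,a_2):=\varphi(a_1a_2)-\varphi(a_1)\varphi(a_2)
$$
is small. Must $\varphi$ be close to a homomorphism? One calls $(\cA,B(\cH))$ an AMNM pair if the distance from $\varphi$ to the homomorphisms tends to $0$ with $\|\varphi^\vee\|$, uniformly on bounded sets of maps. Johnson proved that this is so when $\cA$ is amenable. The corresponding theorem for groups is due to Kazhdan \cite{K}. Choi, Horv\'ath, and Laustsen \cite{CHL} extended Johnson's method to algebras with suitable amenable subalgebras. Nonlinear versions for classes of nuclear $C^*$-algebras can be found in \cite{MV} and \cite{AFT}. The basic nonselfadjoint operator algebras, such as the disc algebra, its analogues on Fock spaces, and the continuous nest algebras, are not amenable. As far as we know, the problem has been open for them when $\cH$ is infinite dimensional, both in the operator norm and in the completely bounded norm. We solve it here in both norms.

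One expects the answer to be governed by the second cohomology of $\cA$, as it is for perturbations of the product (see \cite{RR} for the completely bounded case). The difficulty is that $\varphi$ does not make $B(\cH)$ a bimodule, so there is no cohomology group to which $\varphi^\vee$ belongs. For groups, the relation between stability and bounded cohomology was raised by Monod \cite{Mo}, and a separate asymptotic cohomology was constructed in \cite{GLMR} to deal with this difficulty. We show that, for operator algebras and completely bounded maps, the ordinary cohomology is enough.

To state the result, let $\dist_\cb(\varphi)$ be the distance, in the completely bounded norm, from $\varphi$ to the set of homomorphisms of $\cA$ into $B(\cH)$. Homomorphisms need not be unital. We call $\cA$ {\it stable} if for each $M\geq1$ there is a constant $C$, independent of $\cH$, such that
$$
\dist_\cb(\varphi)\leq C\,\|\varphi^\vee\|_\cb
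\quad\text{ whenever }\quad \|\varphi\|_\cb\leq M.
$$
Let $\mu_\cA(\delta)$ be the supremum of $\dist_\cb(\varphi)$ over all $\cH$ and all unital $\varphi$ with $\|\varphi\|_\cb\leq2$ and $\|\varphi^\vee\|_\cb\leq\delta$. Our main result, Theorem \ref{main}, contains the following statement.

{\it A unital operator algebra $\cA$ is stable if and only if $H^2_\cb(\cA,B(\cH))=0$ for every unital completely contractive representation of $\cA$ on a Hilbert space $\cH$. If $\cA$ is not stable, then there is $c>0$ such that $\mu_\cA(\delta)\geq c\sqrt\delta$ for all small $\delta$.}

The exponent $1/2$ is optimal. We also prove that a commutant lifting theorem for $\cA$ implies stability, with a constant which depends only on $M$. The stable algebras include the disc algebra $A(\DD)$, $H^\infty$, the noncommutative disc algebras $\cA_n$, the noncommutative analytic Toeplitz algebras $F_n^\infty$, the tensor algebras of $C^*$-correspondences, and the nest algebras on separable spaces (Corollary \ref{list}).

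The method comes from the commutator lifting inequalities of Foia\c s, Frazho, and Kaashoek \cite{FFK} and of Popescu \cite{Po3}. These authors lift operators which fail to intertwine. They enlarge a defect operator by a scalar term, so that a Douglas factorization becomes possible, and they pay with the square root of that scalar. We apply this device to a relation $FG=0$ between matrices over $\cA$. Enlarging $F$ and $G$ by a scalar block $\gamma I$, we obtain from commutant lifting a factorization $F=(Fc)b$ in which $Fc$ and $bG$ have norm at most $2\sqrt\gamma$. The new feature is that $b$ and $c$ have their entries in $\cA$. The factorization can therefore be inserted into a map which is only approximately multiplicative. In Section \ref{cocycle} we show that such factorizations can replace amenability in the iteration of Kazhdan and Johnson. In Section \ref{stability} we construct them.

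Section \ref{norm} deals with Johnson's problem in its original form, and contains the following answers.

{\it If $\cA$ is the algebra of a continuous nest on a separable space, then $(\cA,B(\cH))$ is an AMNM pair for every $\cH$. If $\cA$ is one of $A(\DD)$, $H^\infty$, $\cA_n$, $F_n^\infty$, and $\cH$ is infinite dimensional, then $(\cA,B(\cH))$ is not an AMNM pair.}

The first assertion combines our stability theorem with a result from \cite{CHL}. The second rests on Pisier's solution \cite{Pi} of the Halmos similarity problem.

\section{Cocycle inequalities}\label{cocycle}

Throughout, $\cA$ is a closed subalgebra of a unital $C^*$-algebra $\cC$ and contains its unit. We write $M_{p,q}(\cA)$ for the $p\times q$ matrices over $\cA$. Linear maps act on matrices entrywise, and operators act on tuples of vectors coordinatewise. For a bilinear map $E:\cA\times\cA\to B(\cH)$ and matrices $F\in M_{p,q}(\cA)$, $G\in M_{q,r}(\cA)$, put
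$$
E(F,G):=\Big[\sum_{j=1}^qE(F_{ij},G_{jk})\Big]_{i,k}.
$$
Then $\|E\|_\cb$ is the supremum of $\|E(F,G)\|$ over contractions $F,G$ of all sizes. We refer to \cite{Pa1} for completely bounded maps.

For linear maps $\varphi,\psi:\cA\to B(\cH)$, set $(\psi\cdot\psi)(a_1,a_2):=\psi(a_1)\psi(a_2)$ and
$$
(\partial_\varphi\psi)(a_1,a_2):=\varphi(a_1)\psi(a_2)-\psi(a_1a_2)+\psi(a_1)\varphi(a_2).
$$
With this notation,
\begin{equation}\label{expand}
(\varphi+\psi)^\vee=\varphi^\vee-\partial_\varphi\psi-\psi\cdot\psi.
\end{equation}
A completely bounded bilinear map $E$ is a {\it $\varphi$-cocycle} if
\begin{equation}\label{coc}
E(a_1a_2,a_3)=E(a_1,a_2a_3)+\varphi(a_1)E(a_2,a_3)-E(a_1,a_2)\varphi(a_3).
\end{equation}
This identity then holds for matrices as well. The cocycle is {\it normalized} if $E(1,a)=E(a,1)=0$ for all $a$. Expanding $\varphi(a_1a_2a_3)$ in two ways shows that $\varphi^\vee$ is a $\varphi$-cocycle for every completely bounded $\varphi$. It is normalized when $\varphi$ is unital. For a homomorphism $\pi:\cA\to B(\cH)$, the equation $H^2_\cb(\cA,B(\cH))=0$ means that each $\pi$-cocycle equals $\partial_\pi\psi$ for some completely bounded $\psi$.

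We say that $\cA$ {\it splits zero products} if for each $\eta\in(0,1)$ there is a constant $K(\eta)\geq1$ with the following property. Whenever $F\in M_{p,q}(\cA)$ and $G\in M_{q,r}(\cA)$ are contractions with $FG=0$, there are an integer $m$ and matrices $c\in M_{q,m}(\cA)$, $b\in M_{m,q}(\cA)$ such that
\begin{equation}\label{split}
cb=I_q,\qquad \|Fc\|,\ \|bG\|\leq\eta,\qquad \|c\|,\ \|b\|\leq K(\eta).
\end{equation}
This is a metric relative of the equational criterion for flatness in ring theory. Rectangular factorizations of the identity also occur in the logrigged algebras of Blecher and Labuschagne \cite{BL}.

Our first inequality says that, on a zero product, a cocycle is small at vectors which are almost annihilated by the two factors.

\begin{theorem}\label{ineq}
Suppose that $\cA$ splits zero products, and let $\eta\in(0,1)$ and $K:=K(\eta)$. Let $\varphi:\cA\to B(\cH)$ satisfy $\|\varphi\|_\cb\leq M$ and $\|\varphi^\vee\|_\cb\leq\delta$, and let $E$ be a $\varphi$-cocycle with $\|E\|_\cb\leq1$. If $F\in M_{p,q}(\cA)$ and $G\in M_{q,r}(\cA)$ are contractions with $FG=0$, then
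\begin{equation*}
\begin{split}
|\langle E(F,G)u,v\rangle|\leq{}&(\eta^2+K^2\delta)\|u\|\|v\|\\
&+\eta K\|\varphi(G)u\|\|v\|+MK^2\|u\|\|\varphi(F)^*v\|
\end{split}
\end{equation*}
for all $u\in\cH^r$ and $v\in\cH^p$.
\end{theorem}

\begin{proof}
Choose $b,c$ as in \eqref{split} and apply \eqref{coc} to the triple $(Fc,b,G)$. Since $(Fc)b=F$ and $\varphi(Fc)=\varphi(F)\varphi(c)+\varphi^\vee(F,c)$, the result is
\begin{equation*}
\begin{split}
E(F,G)={}&E(Fc,bG)+\varphi^\vee(F,c)E(b,G)\\
&-E(Fc,b)\varphi(G)+\varphi(F)\varphi(c)E(b,G).
\end{split}
\end{equation*}
Now estimate each of the four terms by \eqref{split}.
\end{proof}

By duality, this inequality shows that cocycles are approximately coboundaries.

\begin{theorem}\label{cob}
Suppose that $\cA$ splits zero products, and let $M\geq1$. There is a constant $L=L(M)\geq1$, depending only on $M$ and $K(\frac1{12M})$, with the following property. If $\varphi:\cA\to B(\cH)$ is unital, $\|\varphi\|_\cb\leq M$, $\|\varphi^\vee\|_\cb\leq1/L$, and $E$ is a normalized $\varphi$-cocycle, then there is a linear map $\psi_0:\cA\to B(\cH)$ such that
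$$
\psi_0(1)=0,\qquad \|\psi_0\|_\cb\leq L\|E\|_\cb,\qquad
\|E-\partial_\varphi\psi_0\|_\cb\leq\tfrac14\|E\|_\cb.
$$
\end{theorem}

\begin{proof}
We may assume that $\|E\|_\cb=1$. Put
$$
\eta:=\frac1{12M},\quad K:=K(\eta),\quad R:=(120M^3K^2)^2,\quad L:=8MR,
$$
so that $\delta:=\|\varphi^\vee\|_\cb\leq1/(8R)$.

We first recall a standard duality. Consider the functionals of the form $t(\psi)=\langle\psi(h)x,y\rangle$ on the space of linear maps $\psi:\cA\to B(\cH)$, where $h$ is a matrix over $\cA$ and $x,y$ are tuples of vectors. Let $N(t)$ be the infimum of $\|h\|\|x\|\|y\|$ over all such representations of $t$. Taking direct sums, one sees that these functionals form a vector space on which $N$ is a seminorm. Any linear form dominated by $N$ is evaluation at a complete contraction $\psi$, which is recovered from the $1\times1$ matrices $h$. The Hahn--Banach theorem gives
\begin{equation}\label{dual}
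N(t)=\sup\{|t(\psi)|:\ \|\psi\|_\cb\leq1\}.
\end{equation}

Let $\Omega$ be the set of functionals $\Lambda(E')=\langle E'(f,g)\xi,\zeta\rangle$ on bilinear maps $E'$, where $f\in M_{p,q}(\cA)$, $g\in M_{q,r}(\cA)$, $\xi\in\cH^r$, $\zeta\in\cH^p$ have norm at most $1$ and the sizes are arbitrary. Direct sums show that $\Omega$ is convex. Moreover, $\|E'\|_\cb=\sup_{\Lambda\in\Omega}\re\Lambda(E')$. Define
$$
(d\psi)(a_1,a_2):=\varphi(a_1)\psi(1)\varphi(a_2)-(\partial_\varphi\psi)(a_1,a_2)
$$
and $\kappa(\Lambda):=\sup\{|\Lambda(d\psi)|:\|\psi\|_\cb\leq1\}$. We claim that
\begin{equation}\label{claim}
|\Lambda(E)|\leq\tfrac18\qquad\text{if }\Lambda\in\Omega\text{ and }\kappa(\Lambda)<1/R.
\end{equation}

Fix such a $\Lambda$, given by $f,g,\xi,\zeta$, and set
$$
F_0:=\begin{bmatrix}f\\-I_q\end{bmatrix},\quad
G_0:=\begin{bmatrix}g&-I_q\end{bmatrix},\quad
u_0:=\begin{bmatrix}\xi\\ \varphi(g)\xi\end{bmatrix},\quad
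v_0:=\begin{bmatrix}\zeta\\ \varphi(f)^*\zeta\end{bmatrix}.
$$
Then $\varphi(G_0)u_0=0$, $\varphi(F_0)^*v_0=0$, and $\Lambda(d\psi)=\langle\psi(F_0G_0)u_0,v_0\rangle$. By \eqref{dual}, there are a contraction $h$ and tuples $x,y$ of norm at most $R^{-1/2}$ such that $\Lambda(d\psi)=\langle\psi(h)x,y\rangle$ for all $\psi$. With
$$
F_1:=F_0\oplus(-h),\quad G_1:=G_0\oplus I,\quad u:=u_0\oplus x,\quad v:=v_0\oplus y,
$$
this becomes
\begin{equation}\label{null}
\langle\psi(F_1G_1)u,v\rangle=0\qquad\text{for all }\psi.
\end{equation}
Let $u^{(j)}$ and $v^{(i)}$ be the coordinates of $u$ and $v$. Let $Q$ and $P$ be the scalar orthogonal projections onto the subspaces
$$
\{(\langle u^{(j)},e\rangle)_j:\ e\in\cH\}\quad\text{ and }\quad
\{(\langle v^{(i)},e'\rangle)_i:\ e'\in\cH\},
$$
respectively. Thus $Qu=u$ and $Pv=v$. In \eqref{null}, take $\psi(a)=\ell(a)\langle\,\cdot\,,e\rangle e'$ with $\ell\in\cA^*$. This gives $P\ell(F_1G_1)Q=0$ for every $\ell$, and hence $PF_1G_1Q=0$.

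Consequently, $F:=PF_1/\sqrt2$ and $G:=G_1Q/\sqrt2$ are contractions with $FG=0$. Since $E$ is normalized, $\langle E(F,G)u,v\rangle=\Lambda(E)/2$. We also have $\|u\|,\|v\|\leq\sqrt3M$ and
$$
\sqrt2\,\varphi(G)u=0\oplus x,\qquad
\sqrt2\,\varphi(F)^*v=0\oplus(-\varphi(h)^*y).
$$
Theorem \ref{ineq} yields
$$
|\Lambda(E)|\leq6M^2\eta^2+6M^2K^2\delta+5M^3K^2R^{-1/2}.
$$
Each of the three terms is at most $1/24$, so \eqref{claim} holds.

The ball $\{\psi:\|\psi\|_\cb\leq R\}$ is convex and compact for pointwise weak operator convergence. The function $\re\Lambda(E+d\psi)$ is affine in each variable and continuous in $\psi$. By the minimax theorem,
$$
\min_{\|\psi\|_\cb\leq R}\|E+d\psi\|_\cb
=\sup_{\Lambda\in\Omega}\big(\re\Lambda(E)-R\kappa(\Lambda)\big)\leq\tfrac18.
$$
Here we used \eqref{claim} when $\kappa(\Lambda)<1/R$, and $|\Lambda(E)|\leq1$ otherwise. Choose a minimizer $\psi$ and put $\psi_0(a):=\psi(a)-\psi(1)\varphi(a)$. Then $\psi_0(1)=0$, $\|\psi_0\|_\cb\leq(1+M)R\leq L$, and
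$$
E-\partial_\varphi\psi_0=E+d\psi-\psi(1)\varphi^\vee.
$$
The right side has completely bounded norm at most $\frac18+R\delta\leq\frac14$.
\end{proof}

We can now iterate, as in \cite{K} and \cite{J2}.

\begin{theorem}\label{iter}
If $\cA$ splits zero products, then $\cA$ is stable, with constants depending only on $M$ and on the function $K$. Moreover, $H^2_\cb(\cA,B(\cH))=0$ for every unital completely bounded homomorphism $\pi:\cA\to B(\cH)$.
\end{theorem}

\begin{proof}
Suppose first that $\varphi$ is unital and $\|\varphi\|_\cb\leq M$. Let $L:=L(2M)$, and assume that $\delta:=\|\varphi^\vee\|_\cb\leq1/(4L^2)$. Starting from $\varphi_0:=\varphi$, we construct unital maps $\varphi_j$ such that
$$
\delta_j:=\|\varphi_j^\vee\|_\cb\leq2^{-j}\delta,\qquad
\|\varphi_j-\varphi\|_\cb\leq2L\delta(1-2^{-j}).
$$
These conditions imply $\|\varphi_j\|_\cb\leq2M$. Theorem \ref{cob}, applied to $\varphi_j$ and $E=\varphi_j^\vee$, provides a map $\psi_j$ with $\psi_j(1)=0$ and $\|\psi_j\|_\cb\leq L\delta_j$. Put $\varphi_{j+1}:=\varphi_j+\psi_j$. By \eqref{expand},
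$$
\delta_{j+1}\leq\delta_j/4+L^2\delta_j^2\leq\delta_j/2,
$$
so the construction continues. The maps $\varphi_j$ converge to a unital homomorphism within $2L\delta$ of $\varphi$.

For nonunital maps we pass to $\cA\oplus\CC$. If $F,G$ are scalar contractions with $FG=0$, and $Q$ is the projection onto the range of $G$, then $b:=\eta Q+\eta^{-1}Q^\perp$ and $c:=b^{-1}$ satisfy \eqref{split} with constant $1/\eta$. After padding matrices with zeros, it follows that $\cA\oplus\CC$ splits zero products with constant $\max\{K(\eta),1/\eta\}$. The map
$$
\widetilde\varphi(a,\lambda):=\varphi(a-\lambda1)+\lambda I
$$
is unital, has completely bounded norm at most $2M+1$, and satisfies
$$
\widetilde\varphi^{\,\vee}\big((a_1,\lambda_1),(a_2,\lambda_2)\big)
=\varphi^\vee(a_1-\lambda_11,a_2-\lambda_21).
$$
Hence $\|\widetilde\varphi^{\,\vee}\|_\cb\leq4\|\varphi^\vee\|_\cb$. Apply the first part and restrict to $\cA\oplus0$. This proves the required estimate when $\|\varphi^\vee\|_\cb$ is below a threshold $\delta_0>0$. Above the threshold, the zero homomorphism gives the estimate with constant $M/\delta_0$.

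Finally, let $E$ be a $\pi$-cocycle. By \eqref{coc}, $E(1,a)=E(1,1)\pi(a)$ and $E(a,1)=\pi(a)E(1,1)$. Subtracting the coboundary of $a\mapsto E(1,1)\pi(a)$ therefore makes $E$ normalized. Theorem \ref{cob} leaves a remainder which is again a normalized $\pi$-cocycle, of norm at most $\|E\|_\cb/4$. Repeating this step and summing a geometric series, we find that $E$ is a coboundary.
\end{proof}

\section{Stability theorems for operator algebras}\label{stability}

By {\it lifting data} for $\cA\subseteq\cC$ we mean the following objects:
\begin{enumerate}
\item[(i)] unital $*$-representations $\sigma_1,\sigma_2$ of $\cC$ on Hilbert spaces $\cL_1,\cL_2$;
\item[(ii)] a closed subspace $\cK_1\subseteq\cL_1$ invariant under $\sigma_1(\cA)$, and a closed subspace $\cK_2\subseteq\cL_2$ invariant under $\sigma_2(\cA)^*$, with orthogonal projections $P_1,P_2$;
\item[(iii)] a contraction $X:\cK_1\to\cK_2$ such that
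\begin{equation}\label{intertw}
X\sigma_1(a)|\cK_1=P_2\sigma_2(a)X,\qquad a\in\cA.
\end{equation}
\end{enumerate}
The algebra has the {\it commutant lifting property} in $\cC$ if, for all lifting data, there is a contraction $Y:\cK_1\to\cL_2$ such that $P_2Y=X$ and $Y\sigma_1(a)|\cK_1=\sigma_2(a)Y$ for $a\in\cA$.

Let $F\in M_{p,q}(\cA)$ and $G\in M_{q,r}(\cA)$ be contractions with $FG=0$. For $0<\gamma<1$, define
$$
F_\gamma:=\begin{bmatrix}F\\ \gamma I_q\end{bmatrix},\qquad
G_\gamma:=\begin{bmatrix}G&\gamma I_q\end{bmatrix}.
$$
Then
\begin{equation}\label{small}
\|F_\gamma G_\gamma\|=\left\|\begin{bmatrix}0&\gamma F\\ \gamma G&\gamma^2I_q\end{bmatrix}\right\|\leq2\gamma.
\end{equation}
Given lifting data, we call a pair $(\xi,\zeta)\in\cK_1^q\times\cK_2^q$ {\it admissible} if
\begin{equation}\label{adm}
\xi=\sigma_1(G_\gamma)x\quad\text{ and }\quad\zeta=\sigma_2(F_\gamma)^*y
\end{equation}
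for some $x\in\cL_1^{r+q}$ and $y\in\cL_2^{p+q}$ of norm at most $1$.

The next theorem converts an estimate for intertwining operators into a factorization inside the algebra.

\begin{theorem}\label{factor}
Let $F,G,\gamma$ be as above and let $\lambda>0$. Suppose that $|\langle X\xi,\zeta\rangle|\leq\lambda$ for all lifting data and all admissible pairs. Then there are matrices $b,c$ over $\cA$ such that
$$
cb=I_q,\qquad\|Fc\|,\ \|bG\|\leq\sqrt{2\lambda},\qquad
\|c\|,\ \|b\|\leq\sqrt{2\lambda}/\gamma.
$$
\end{theorem}

\begin{proof}
Let $\cS\subseteq M_q(\cA)$ consist of the products $cb$, where $c\in M_{q,m}(\cA)$, $b\in M_{m,q}(\cA)$, $m$ is arbitrary, and $\|F_\gamma c\|,\|bG_\gamma\|\leq1$. This set is balanced. It is also convex, because
$$
tc_1b_1+(1-t)c_2b_2=\begin{bmatrix}\sqrt t\,c_1&\sqrt{1-t}\,c_2\end{bmatrix}
\begin{bmatrix}\sqrt t\,b_1\\ \sqrt{1-t}\,b_2\end{bmatrix}.
$$
Let $\omega\in M_q(\cA)^*$ satisfy $|\omega|\leq1$ on $\cS$. We show that $|\omega(I_q)|\leq\lambda$.

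We use the separation argument familiar from the Haagerup tensor norm (see \cite{EK}). For finitely many columns $c_k\in M_{q,1}(\cA)$ and rows $b_k\in M_{1,q}(\cA)$, we have
$$
2\re\sum_k\omega(c_kb_k)\leq
\Big\|\sum_kG_\gamma^*b_k^*b_kG_\gamma\Big\|+\Big\|\sum_kF_\gamma c_kc_k^*F_\gamma^*\Big\|.
$$
Hence the function
$$
(s_1,s_2)\mapsto\sum_k\big[s_1(G_\gamma^*b_k^*b_kG_\gamma)
+s_2(F_\gamma c_kc_k^*F_\gamma^*)-2\re\omega(c_kb_k)\big]
$$
has a nonnegative maximum on the product of the state spaces of $M_{r+q}(\cC)$ and $M_{p+q}(\cC)$. These continuous affine functions form a convex cone. By the minimax theorem, there is one pair $(s_1,s_2)$ at which all of them are nonnegative.

Write $s_1=\langle\sigma_1(\cdot)x,x\rangle$ and $s_2=\langle\sigma_2(\cdot)y,y\rangle$, where $\sigma_1,\sigma_2$ are unital $*$-representations of $\cC$ and $x,y$ are tuples of norm $1$. Define $\xi,\zeta$ by \eqref{adm}. Replacing a pair $(c,b)$ by $(tc,e^{i\theta}b/t)$ and optimizing, we get
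\begin{equation}\label{form}
|\omega(cb)|\leq\|\sigma_1(b)\xi\|\,\|\sigma_2(c)^*\zeta\|,
\qquad c\in M_{q,1}(\cA),\ b\in M_{1,q}(\cA).
\end{equation}
Let $\cK_1$ be the closure of the set of vectors $\sigma_1(b)\xi$, and let $\cK_2$ be the closure of the set of vectors $\sigma_2(c)^*\zeta$. These subspaces have the invariance required in (ii), and they contain the coordinates of $\xi$ and $\zeta$, respectively. By \eqref{form}, there is a contraction $X:\cK_1\to\cK_2$ with
$$
\langle X\sigma_1(b)\xi,\sigma_2(c)^*\zeta\rangle=\omega(cb).
$$
The identity $\omega(c(ab))=\omega((ca)b)$ gives \eqref{intertw}. Thus we have lifting data and an admissible pair. Summing over the standard columns and rows, we obtain $|\omega(I_q)|=|\langle X\xi,\zeta\rangle|\leq\lambda$.

By the bipolar theorem, $I_q$ lies in the norm closure of $\lambda\cS$. Choose $c_0,b_0$ as in the definition of $\cS$ so that $z:=\lambda c_0b_0$ is invertible in $M_q(\cA)$ and $\|z^{-1}-I_q\|\leq\gamma$. We have $\|Fc_0\|,\|b_0G\|\leq1$ and $\|c_0\|,\|b_0\|\leq1/\gamma$. It follows that $\|b_0z^{-1}G\|\leq2$ and $\|b_0z^{-1}\|\leq2/\gamma$. The matrices $c:=\sqrt{2\lambda}\,c_0$ and $b:=\sqrt{\lambda/2}\,b_0z^{-1}$ have the stated properties.
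\end{proof}

\begin{theorem}\label{lifting}
If $\cA$ has the commutant lifting property in $\cC$, then $\cA$ splits zero products with $K(\eta)=4/\eta$. In particular, $\cA$ is stable with constants which depend only on $M$.
\end{theorem}

\begin{proof}
Let $Y$ be a lifting of $X$ and let $(\xi,\zeta)$ be admissible. Then
$$
\langle X\xi,\zeta\rangle=\langle Y\xi,\zeta\rangle
=\langle\sigma_2(F_\gamma)Y\xi,y\rangle=\langle Y\sigma_1(F_\gamma)\xi,y\rangle.
$$
Since $\sigma_1(F_\gamma)\xi=\sigma_1(F_\gamma G_\gamma)x$, relation \eqref{small} gives $|\langle X\xi,\zeta\rangle|\leq2\gamma$. Apply Theorem \ref{factor} with $\gamma=\eta^2/4$ and $\lambda=2\gamma$, and then Theorem \ref{iter}.
\end{proof}

We come to the characterization of stable algebras. In its proof, the lifting of $X$ is replaced by a primitive for a product of two derivations. This product is a Yoneda product of extensions (compare \cite{Pa2}).

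\begin{theorem}\label{main}
For a unital operator algebra $\cA$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\cA$ is stable;
\item[(b)] $\liminf_{\delta\to0}\mu_\cA(\delta)/\sqrt\delta=0$;
\item[(c)] $H^2_\cb(\cA,B(\cH))=0$ for every Hilbert space $\cH$ and every unital completely contractive homomorphism $\pi:\cA\to B(\cH)$;
\item[(d)] $\cA$ splits zero products.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{iter}, (d) implies (a) and (c). Clearly (a) implies (b). We prove that each of (b) and (c) implies the following condition, and that this condition implies (d).
\begin{enumerate}
\item[(e)] For each $\varepsilon\in(0,1)$ there is $R$ such that, whenever $\pi:\cA\to B(\cH)$ is a unital completely contractive homomorphism and $D:\cA\to B(\cH)$ is a complete contraction with $\partial_\pi D=0$, there is a linear map $\psi$ with
$$
\|\psi\|_\cb\leq R\quad\text{ and }\quad\|D\cdot D+\partial_\pi\psi\|_\cb\leq\varepsilon.
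$$
\end{enumerate}

Assume (b), and choose $t\in(0,1)$ with $\mu_\cA(t^2)<\varepsilon t/3$. The map $\pi+tD$ is unital and has completely bounded norm at most $2$. By \eqref{expand}, its defect is $-t^2D\cdot D$. Hence there is a homomorphism $\pi+tD+\theta$ with $\|\theta\|_\cb\leq\varepsilon t/3$. Using \eqref{expand} again, we get
$$
\partial_\pi\theta+(tD+\theta)\cdot(tD+\theta)=0.
$$
Therefore $\psi:=\theta/t^2$ satisfies $\|D\cdot D+\partial_\pi\psi\|_\cb\leq2\varepsilon/3+\varepsilon^2/9\leq\varepsilon$, and (e) holds with $R=1/t$.

Assume (c). If (e) fails for some $\varepsilon$, then for each integer $k\geq 1$ there is a pair $(\pi_k,D_k)$ for which the constant $R=k$ does not suffice. Put $\pi:=\bigoplus\pi_k$ and $D:=\bigoplus D_k$. Since $D$ is a derivation, $D\cdot D$ is a $\pi$-cocycle. Thus $D\cdot D+\partial_\pi\psi=0$ for some completely bounded $\psi$. Compressing $\psi$ to the $k$th summand, with $k\geq\|\psi\|_\cb$, gives a contradiction.

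Now assume (e), and fix $\varepsilon$ and the corresponding $R$. Let $F,G$ be contractions with $FG=0$, let $0<\gamma<1$, and consider lifting data and an admissible pair $(\xi,\zeta)$. On $\cH:=\cK_1^\perp\oplus\cK_1\oplus\cK_2^\perp$, define
$$
\pi(a):=\big(P_1^\perp\sigma_1(a)|\cK_1^\perp\big)\oplus\big(\sigma_1(a)|\cK_1\big)
\oplus\big(\sigma_2(a)|\cK_2^\perp\big)
$$
and
$$
D(a):=\begin{bmatrix}0&0&0\\ P_1\sigma_1(a)|\cK_1^\perp&0&0\\ 0&P_2^\perp\sigma_2(a)X&0\end{bmatrix}.
$$
Then $\pi$ is a unital completely contractive homomorphism and $\|D\|_\cb\leq1$. Inserting $P_i+P_i^\perp$ between the factors of $\sigma_i(a_1)\sigma_i(a_2)$, and using \eqref{intertw} when $i=2$, we see that $\partial_\pi D=0$. Let $\psi$ be given by (e).

Write the vectors in \eqref{adm} as $x=x'\oplus x''$ and $y=y'\oplus y''$, so that
$$
\xi=\sigma_1(G)x'+\gamma x'',\qquad\zeta=\sigma_2(F)^*y'+\gamma y''.
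$$
Regard $u:=P_1^\perp x'$ and $v:=P_2^\perp y'$ as tuples in the first and third summands of $\cH$. Since $P_1^\perp\xi=0$ and $P_2^\perp\zeta=0$, the invariance properties of $\cK_1$ and $\cK_2$ give
$$
\pi(G)u=-\gamma P_1^\perp x'',\qquad\pi(F)^*v=-\gamma P_2^\perp y''.
$$
Because $FG=0$, we have $(\partial_\pi\psi)(F,G)=\pi(F)\psi(G)+\psi(F)\pi(G)$. Consequently,
\begin{equation}\label{DD}
|\langle D(F)D(G)u,v\rangle|\leq\varepsilon+2R\gamma.
\end{equation}
Put $\xi':=\sigma_1(G_\gamma)P_1x\in\cK_1^q$ and $\zeta':=\sigma_2(F_\gamma)^*P_2y\in\cK_2^q$. Then
$$
\xi-\xi'=P_1\sigma_1(G_\gamma)P_1^\perp x=P_1\sigma_1(G)u,
$$
and likewise $\zeta-\zeta'=P_2\sigma_2(F)^*v$. Thus the left side of \eqref{DD} equals $|\langle X(\xi-\xi'),\zeta-\zeta'\rangle|$. By \eqref{intertw},
\begin{align*}
\langle X\xi,\zeta'\rangle&=\langle X\sigma_1(F_\gamma G_\gamma)x,P_2y\rangle,\\
\langle X\xi',\zeta-\zeta'\rangle&=\langle XP_1x,\sigma_2(F_\gamma G_\gamma)^*P_2^\perp y\rangle.
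\end{align*}
Both quantities have modulus at most $2\gamma$, by \eqref{small}. Adding the three terms, we obtain
$$
|\langle X\xi,\zeta\rangle|\leq\lambda:=\varepsilon+(2R+4)\gamma.
$$
Given $\eta$, take $\varepsilon=\eta^2/4$ and $\gamma=\varepsilon/(2R+4)$. Then $\sqrt{2\lambda}=\eta$, and Theorem \ref{factor} gives \eqref{split} with $K(\eta)=\eta/\gamma$. This constant is independent of $F$ and $G$, so (d) holds.
\end{proof}

The square root in (b) is optimal. Let $\cA$ be spanned by $1$ and a matrix $N$ with $N^2=0$ and $\|N\|=1$, and take $F=G=N$. If $c_0,b_0$ are the coefficients of $1$ in $c,b$, then $cb=1$ implies $\|Nc\|\|bN\|=\|c_0\|\|b_0\|\geq1$. So $\cA$ is not stable. On the other hand, suppose that $\|T^2\|\leq\delta$, and let $P$ be the spectral projection of $|T|$ for $(\sqrt\delta,\infty)$. Then $\|TP^\perp\|,\|PT\|\leq\sqrt\delta$, so the operator $P^\perp TP$, whose square is zero, lies within $2\sqrt\delta$ of $T$. Applying this to $T=\varphi(N)$, we get $\mu_\cA(\delta)\leq2\sqrt\delta$.

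The bidisc algebra is not stable either. Take $F=[z_1\ \ z_2]/\sqrt2$ and $G=[z_2\ \ {-z_1}]^t/\sqrt2$. The Taylor coefficients of degree one give $\|c(0)\|\leq2\|Fc\|$ and $\|b(0)\|\leq2\|bG\|$. Hence \eqref{split} is impossible for $\eta<1/2$.

We turn to positive examples. Let $S_1,\ldots,S_n$ be the left creation operators on the full Fock space $F^2(H_n)$. The unital algebra which they generate has norm closure $\cA_n$ and weak closure $F_n^\infty$. For $n=1$ these algebras are $A(\DD)$ and $H^\infty$. The commutant of the operators $S_i\otimes I_\cK$ is the algebra $R_n^\infty\bar\otimes B(\cK)$ of multi-analytic operators. For $\cK=\CC$, it is unitarily equivalent to $F_n^\infty$.

\begin{corollary}\label{list}
The following algebras are stable, with constants which depend only on $M$:
\begin{enumerate}
\item[(i)] the algebras $\cA_n$, $n\geq1$, and the tensor algebras of $C^*$-correspondences over unital $C^*$-algebras with unital left action;
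\item[(ii)] the algebras $F_n^\infty$ and $R_n^\infty\bar\otimes B(\cK)$, $n\geq1$;
\item[(iii)] nest algebras on separable Hilbert spaces;
\item[(iv)] finite maximal subdiagonal algebras, and unital $C^*$-algebras.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Take $\cC=C^*(S_1,\ldots,S_n)$ and consider lifting data. The operators $W_i:=\sigma_1(S_i)|\cK_1$ form a row isometry. The operators $V_i:=\sigma_2(S_i)$ form an isometric lifting of the row contraction with entries $T_i:=P_2V_i|\cK_2$, and $XW_i=T_iX$. The noncommutative commutant lifting theorem (\cite{Po1}; see also \cite[Section 2]{Po3}) provides $Y$ with $YW_i=V_iY$, $P_2Y=X$, and $\|Y\|=\|X\|$.

For a tensor algebra, let $\cC$ be the Toeplitz algebra. By \cite[Theorem 4.4]{MS}, the commutant of a completely contractive covariant representation lifts, with preservation of norms, to the commutant of its minimal isometric dilation. Apply this to $\left[\begin{smallmatrix}0&0\\X&0\end{smallmatrix}\right]$ on $\cK_1\oplus\cK_2$. The minimal isometric dilation acts on the direct sum of $\cK_1$ and the closed span of $\sigma_2(\cA)\cK_2$, and the lower left corner of the lifting is the required $Y$. In both cases Theorem \ref{lifting} applies.

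For the remaining algebras, put $w:=F_\gamma^*F_\gamma$. It suffices to find $b_0$, invertible in $M_q(\cA)$, such that
\begin{equation}\label{szego}
w\leq b_0^*b_0\leq2w.
\end{equation}
Indeed, we then have $\|F_\gamma b_0^{-1}\|\leq1$, $\|b_0G\|\leq\sqrt2\gamma$, and $\|b_0\|\leq2$. With $\gamma=\eta^2/4$, the matrices $c:=\eta b_0^{-1}$ and $b:=b_0/\eta$ satisfy \eqref{split} with $K(\eta)=4/\eta$.

(ii) The multi-analytic operator $F_\gamma$ is bounded below, so its range is a closed invariant subspace. By the Beurling type theorem of \cite{Po2}, this subspace is the range of a multi-analytic isometry $\Theta$ defined on some space $F^2(H_n)\otimes\cE$. Then $b_0:=\Theta^*F_\gamma$ is invertible and $\Theta b_0=F_\gamma$. Hence $b_0^*b_0=w$, and both $b_0$ and $b_0^{-1}$ are multi-analytic. In particular, $b_0$ carries the span of the ranges of the $S_i\otimes I_{\cK^q}$ onto the span of the ranges of the $S_i\otimes I_\cE$. Comparing codimensions, we may identify $\cE$ with $\cK^q$.

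(iii) Davidson's similarity theorem \cite{D} states that a dimension preserving order isomorphism between nests on separable spaces is implemented by invertible operators arbitrarily close to unitaries. Now $M_q(\cA)$ is the algebra of a nest $\cN$. Let $W$ be such an operator for the isomorphism $N\mapsto w^{1/2}N$, $N\in\cN$. Then $W^{-1}w^{1/2}$ is invertible in $M_q(\cA)$. If $W$ is close enough to a unitary, a scalar multiple of $W^{-1}w^{1/2}$ satisfies \eqref{szego}.

(iv) In the first case $M_q(\cA)$ is again a finite maximal subdiagonal algebra, and Arveson's factorization theorem \cite{A} gives an invertible $b_0\in M_q(\cA)$ with $b_0^*b_0=w$. For a $C^*$-algebra, take $b_0=w^{1/2}$.
\end{proof}

\section{Almost multiplicative maps in the operator norm}\label{norm}

In this section the maps are only assumed to be bounded, and $\|\varphi^\vee\|$ is the usual norm of a bilinear map. We begin with a class of algebras for which Johnson's problem reduces to the completely bounded one.

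\begin{theorem}\label{infinite}
Let $\cA$ be a stable operator algebra which contains isometries $v_1,v_2,\ldots$ with orthogonal ranges, together with their adjoints. Then $(\cA,B(\cH))$ is an AMNM pair for every Hilbert space $\cH$. Moreover, for each $M\geq 1$ there is $C$ such that every $\varphi:\cA\to B(\cH)$ with $\|\varphi\|\leq M$ lies within $C\|\varphi^\vee\|$ of a homomorphism.
\end{theorem}

\begin{proof}
The $C^*$-algebra $\cD\subseteq\cA$ generated by the $v_i$ is the Cuntz algebra ${\mathcal O}_\infty$. It is nuclear, and hence amenable \cite{H1}. We apply the theorem of Choi, Horv\'ath, and Laustsen on amenable subalgebras \cite[Theorem 1.11]{CHL}. It provides a constant $C'$ such that, if $\|\varphi\|\leq M$ and $\delta:=\|\varphi^\vee\|\leq1/C'$, then there is a linear map $\theta$ with $\|\theta-\varphi\|\leq C'\delta$ and
\begin{equation}\label{module}
\theta(ad)=\theta(a)\theta(d),\quad\theta(da)=\theta(d)\theta(a),\qquad a\in\cA,\ d\in\cD.
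\end{equation}
In particular, $\|\theta\|\leq M+1$. By \eqref{expand}, $\|\theta^\vee\|\leq\delta+(2M+2)C'\delta$.

Let $V_k$ be the row with entries $\theta(v_1),\ldots,\theta(v_k)$, and let $W_k$ be the column with entries $\theta(v_1^*),\ldots,\theta(v_k^*)$. We bound them by an averaging argument known from the similarity problem (compare \cite{H2}). For signs $\epsilon_i=\pm1$ and vectors $h_i\in\cH$,
$$
\sum_{i=1}^k\theta(v_i)h_i=\theta\Big(\sum_{j=1}^k\epsilon_jv_jv_j^*\Big)\sum_{i=1}^k\epsilon_i\theta(v_i)h_i.
$$
Averaging the squared norms over all signs gives $\|V_k\|\leq\|\theta\|^2$. The same argument, applied to the homomorphism $d\mapsto\theta(d^*)^*$, gives $\|W_k\|\leq\|\theta\|^2$.

For $F\in M_{p,q}(\cA)$, put $\widehat F:=\sum_{i,j}v_iF_{ij}v_j^*\in\cA$. Then $\|\widehat F\|=\|F\|$, and $\widehat{FG}=\widehat F\widehat G$ for $G\in M_{q,r}(\cA)$. Relation \eqref{module} gives $\theta(\widehat F)V_qW_q=\theta(\widehat F)$ and
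$$
\theta(F)=W_p\,\theta(\widehat F)\,V_q,\qquad
\theta^\vee(F,G)=W_p\,\theta^\vee(\widehat F,\widehat G)\,V_r.
$$
Hence $\|\theta\|_\cb\leq\|\theta\|^5$ and $\|\theta^\vee\|_\cb\leq\|\theta\|^4\|\theta^\vee\|$. Stability of $\cA$, applied to $\theta$, gives the assertion when $\delta\leq1/C'$. For larger $\delta$, use the zero homomorphism.
\end{proof}

\begin{corollary}\label{nest}
The pair $(\cA,B(\cH))$ is AMNM, for every $\cH$, in each of the following cases:
\begin{enumerate}
\item[(i)] $\cA$ is the algebra of a nest on a separable space, and the nest has no finite dimensional atoms;
\item[(ii)] $\cA=R_n^\infty\bar\otimes B(\ell^2)$, $n\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), every nonzero interval of the nest is infinite dimensional, so the map $N\mapsto N\otimes\ell^2$ preserves dimensions. By the similarity theorem, $\cA$ is isomorphic, as a Banach algebra, to a nest algebra containing $I\otimes B(\ell^2)$. The algebra in (ii) also contains $I\otimes B(\ell^2)$. Now use Corollary \ref{list} and Theorem \ref{infinite}.
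\end{proof}

The factor $B(\ell^2)$ in (ii) cannot be omitted. To show this we need two known results. Paulsen's theorem \cite[Theorem 9.1]{Pa1} states that, if $\|f(T)\|\leq k\|f\|_\infty$ for all matrix polynomials $f$, then $ZTZ^{-1}$ is a contraction for some $Z$ with $\|Z\|\|Z^{-1}\|\leq k$. Pisier \cite{Pi} constructed a polynomially bounded operator of the form
\begin{equation}\label{pisier}
\begin{bmatrix}S^*&\Gamma\\0&S\end{bmatrix}
\end{equation}
which is not similar to a contraction. Here $S$ is the unilateral shift of countably infinite multiplicity.

\begin{theorem}\label{negative}
Let $\cH$ be infinite dimensional and let $\varepsilon>0$. There is a unital complete contraction $\varphi:H^\infty\to B(\cH)$ such that $\|\varphi^\vee\|\leq\varepsilon$ and
$$
\sup_{k\geq1}\|\varphi(z^k)-B^k\|\geq\frac1{10}\qquad\text{for every }B\in B(\cH).
$$
\end{theorem}

\begin{proof}
We may assume that $\varepsilon\leq1/90$. Write the operator \eqref{pisier} as $T_0+N$, where $T_0:=S^*\oplus S$. Tensoring with an identity, we may suppose that it acts on a space of the same dimension as $\cH$. For polynomials $f$ and scalars $t$,
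$$
f(T_0+tN)=f(T_0)+tD(f),
$$
where $D$ is linear. By polynomial boundedness, $D$ extends to a bounded map on $A(\DD)$. By Paulsen's theorem, $D$ is not completely bounded.

For $0<r<1$, put $f_r(z):=f(rz)$, and let $m_r$ be the completely bounded norm of $f\mapsto D(f_r)$ on $A(\DD)$. It is finite, because $D(f_r)=\sum_kr^k\widehat f(k)D(z^k)$. Since $f_r\to f$ for each matrix polynomial $f$, we have $m_r\to\infty$ as $r\to1$. Fix $r$ with $\|D\|\leq\varepsilon m_r$, and set
$$
T_1:=rT_0,\qquad T':=r(T_0+N/m_r).
$$
Both operators have spectral radius at most $r$, and
$$
f(T')=f(T_1)+D(f_r)/m_r,\qquad f\in H^\infty.
$$
Paulsen's theorem gives $Z$, with $\|Z\|\leq1$ and $\|Z^{-1}\|\leq2$, such that $T_2:=ZT'Z^{-1}$ is a contraction. The commutator
$$
\Delta(f):=f(T_2)Z-Zf(T_1)=ZD(f_r)/m_r
$$
has norm at most $\varepsilon$ as a map on $H^\infty$. Its completely bounded norm on $A(\DD)$ is at least $1/2$.

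Let $W:=T_1\oplus T_2$ act on $\cH_0$, and let $\cG\subseteq\cH_0$ be the graph of $Z$. The space $\cH_0\ominus\cG$ consists of the vectors $(-Z^*h')\oplus h'$, and
\begin{equation}\label{graph}
\big\langle f(W)(h\oplus Zh),(-Z^*h')\oplus h'\big\rangle=\langle\Delta(f)h,h'\rangle.
\end{equation}
Let $U$ be the minimal unitary dilation of $W$. Since $W$ is completely nonunitary, $U$ is absolutely continuous, and $f(U)$ is defined for $f\in H^\infty$. There is a subspace $\cK_0\perp\cH_0$ such that $\cK_0$ and $\cK_0\oplus\cH_0$ are invariant under all the operators $f(U)$, and the compression of $f(U)$ to $\cH_0$ is $f(W)$ (see \cite{SzF}).

Put $\cM:=\cK_0\oplus\cG$. This space has the same dimension as $\cH$, and we identify the two. Let $J$ be the inclusion of $\cM$ in the dilation space, let $P:=JJ^*$, and define
$$
\varphi(f):=J^*f(U)J,\qquad\Sigma(f):=P^\perp f(U)J=f(U)J-J\varphi(f).
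$$
The operator $\Sigma(f)$ vanishes on $\cK_0$ and agrees with $P_{\cH_0\ominus\cG}f(W)$ on $\cG$. Since $\|Z\|\leq1$, relation \eqref{graph} implies
$$
\tfrac12\|\Delta(f)\|\leq\|\Sigma(f)\|\leq\|\Delta(f)\|
$$
for scalar or matrix valued $f$. Therefore
\begin{equation}\label{gap}
\|\Sigma\|\leq\varepsilon\quad\text{ and }\quad\|\Sigma|A(\DD)\|_\cb\geq\tfrac14.
\end{equation}
The map $\varphi$ is a unital complete contraction. Since $\varphi^\vee(f,g)=J^*f(U)\Sigma(g)$, we have $\|\varphi^\vee\|\leq\varepsilon$.

Suppose that $s:=\sup_{k\geq1}\|\varphi(z^k)-B^k\|<1/10$ for some $B$, and put $t:=s+\varepsilon<1/9$. The operators $J_k:=U^{-k}JB^k$ satisfy $\|J_k-J\|\leq t$ and $J_kB=UJ_{k+1}$. Taking a Banach limit in the weak operator topology, we obtain an operator $J'$ with
$$
\|J'-J\|\leq t\quad\text{ and }\quad J'B=UJ'.
$$
Let $f$ be a matrix polynomial with $\|f\|_\infty\leq1$. Then $J'f(B)=f(U)J'$, so $\|f(B)\|\leq(1+t)/(1-t)$. Since $\|P^\perp J'\|\leq t$, it follows that
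$$
\|\Sigma(f)\|\leq t+\|P^\perp J'f(B)\|\leq\frac{2t}{1-t}.
$$
The last number is less than $1/4$ and does not depend on $f$. This contradicts \eqref{gap}.
\end{proof}

\begin{corollary}\label{fail}
If $\cH$ is infinite dimensional, then $(\cA,B(\cH))$ is not an AMNM pair when $\cA$ is $A(\DD)$, $H^\infty$, $\cA_n$, $F_n^\infty$, a polydisc algebra, or a ball algebra.
\end{corollary}

\begin{proof}
In each case there are a contractive homomorphism $\tau:\cA\to H^\infty$ and a contraction $a\in\cA$ with $\tau(a)=z$. For the function algebras, $\tau$ is restriction to the first coordinate axis. For $\cA_n$ and $F_n^\infty$, it is compression to the co-invariant subspace spanned by the vectors $S_1^k1$, $k\geq0$. Let $\varphi$ be as in Theorem \ref{negative}. Then $\varphi\circ\tau$ is a contraction with defect at most $\varepsilon$. For every homomorphism $\rho$, the choice $B=\rho(a)$ gives $\|\varphi\circ\tau-\rho\|\geq1/10$.
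\end{proof}

For the disc algebra, the finite dimensional case can be settled as well. The case $\dim\cH=1$ is due to Johnson \cite{J1}.

\begin{corollary}
The pair $(A(\DD),B(\cH))$ is AMNM if and only if $\cH$ is finite dimensional.
\end{corollary}

\begin{proof}
Necessity is part of Corollary \ref{fail}. For sufficiency we use Bourgain's extension of Grothendieck's inequality (\cite{B1}, \cite{B2}). It gives a constant $K_B$ such that every bounded bilinear form $\beta$ on $A(\DD)$ satisfies
$$
\Big|\sum_j\beta(f_j,g_j)\Big|\leq K_B\|\beta\|\,
\Big\|\sum_j|f_j|^2\Big\|_\infty^{1/2}\Big\|\sum_j|g_j|^2\Big\|_\infty^{1/2}.
$$
For scalar vectors $u,v$ we have $\langle\beta(F,G)u,v\rangle=\beta(v^*F,Gu)$, so this inequality says that $\|\beta\|_\cb\leq K_B\|\beta\|$. If $\dim\cH=d$, we can treat the $d^2$ matrix entries separately and obtain
$$
\|\varphi\|_\cb\leq d^2\|\varphi\|,\qquad\|\varphi^\vee\|_\cb\leq d^2K_B\|\varphi^\vee\|.
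$$
The conclusion follows from Corollary \ref{list}.
\end{proof}

Our results do not decide the operator norm problem for nests with finite dimensional atoms. In particular, it remains open for the algebra of upper triangular operators on $\ell^2$.

\end{document}
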